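# A short proof of fast Euler–Navier–Stokes separation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Huang and Yang constructed steady Euler flows on $\mathbb T^2$ from which the Navier–Stokes solution with the same initial datum separates in time $O(\log\nu^{-1})$. We give a short, self-contained proof of their theorem. It rests on one differential inequality for an explicit quadratic form, and uses neither spectral theory nor a high-order expansion in $\nu$. The separation level and the constant in front of the logarithm come out independent of the steady flow.

## 1. Introduction

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and let $u^E$ be a smooth steady Euler flow on $\mathbb T^2$. Let $u^\nu$ solve the unforced Navier–Stokes equations with viscosity $\nu$ and $u^\nu(0)=u^E$. The separation time is
$$
T^\delta_\nu(u^E)=\inf\{t\ge0:\ \|u^\nu(t)-u^E\|_{L^2}\ge\delta\|u^E\|_{L^2}\}.
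$$
Following [7], let $\mathcal X$ be the space of real mean-zero $f\in L^2(\mathbb T^2)$ such that
$$
f(x,y)=f(-x,-y)=f\left(x+\tfrac{2\pi}3,\,y\right)=f\left(\tfrac{2\pi}{15}-x,\,\tfrac{2\pi}5-y\right).
$$

**Theorem 1.** *There is an absolute constant $\delta_0\in(0,e^{-1})$ with the following property. Every $C^\infty$ neighbourhood of $u_0=(5\sin5y,0)$ contains a smooth non-shear steady Euler flow $u^E$, with vorticity in $\mathcal X$, such that for some $c^E\in(0,e^{-1})$,*
$$
T^\delta_\nu(u^E)\le\log\frac\delta\nu\qquad\text{whenever }0<\delta\le\delta_0,\quad 0<\nu\le c^E\delta .
$$

### Previous results

The inviscid-limit estimates of Chemin [2] and of Constantin, Drivas and Elgindi [4] rule out separation at times $o(\log\log\nu^{-1})$ for data with bounded vorticity.

He, Huang and Yang [7, Theorem 1.1] proved Theorem 1 in the form $T_\nu^\delta\le C^E\log(\delta/\nu)$ for $\delta\le\delta^E$, with constants $C^E\geq1$ and $\delta^E$ depending on $u^E$. They also showed that the order $\log\nu^{-1}$ is optimal for smooth steady flows [7, Appendix A].

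To my knowledge, theirs is the only previous proof. It finds an unstable eigenvalue of the shear by continued fractions and proves its simplicity with the Lin–Zeng index theorem [9]. It constructs the steady flow by two nested contraction arguments. It transfers the eigenvalue and semigroup bounds to that flow in high Sobolev spaces, using Lyapunov exponents, resolvent estimates and the Gearhart–Prüss theorem. Finally, it computes a Riesz projection of the viscous forcing and runs Grenier's iteration [6].

### What is new

The main contribution is the proof, which has three steps.

1. We modify the energy–enstrophy form on four Fourier modes. This gives a quadratic form $Q$ with exactly one positive direction. Completing squares shows that $Q$ grows along the flow linearized at the shear. An energy estimate extends this to the nonlinear viscous equation around any nearby state (Section 3).
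2. We subtract $\omega^E+\nu t\Delta\omega^E$ from the Navier–Stokes vorticity. The remainder $w$ is forced, to leading order, by $\nu tG$, where $G=-u^E\cdot\nabla\Delta\omega^E$. If $Q(G)>0$, then for some $\gamma>0$,
$$
\frac{d}{dt}\sqrt{Q(w)}\ge\frac52\sqrt{Q(w)}+\gamma\nu t
$$
until separation occurs (Section 4).
3. One application of the implicit function theorem gives steady flows with $Q(G)>0$ (Section 5).

The proof also yields $C^E=1$, an absolute $\delta^E$, and an explicit sufficient condition for fast separation (Proposition 4). The only outside results used are the Sobolev inequalities, the implicit function theorem, and global existence and uniqueness of smooth solutions of the two-dimensional Navier–Stokes equations.

### Borrowed ideas

The class $\mathcal X$, the mode $\cos(3x+4y)$, the cubic nonlinearity, identity (12) and the leading term of $G$ all come from [7]. We rederive what we need. Constructing steady states by tuning a polynomial nonlinearity is due to Coti Zelati, Elgindi and Widmayer [5]. The Fourier recurrence (3) goes back to Meshalkin and Sinai [10].

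The energy–enstrophy form is a classical tool for proving stability [1, 11]. Proving instability with an indefinite function is the method of Lyapunov and Chetaev [3]; see [8, 12] for its formulation with quadratic forms and cones.

## 2. Notation

Write $\langle f,g\rangle=\frac1{2\pi^2}\int_{\mathbb T^2}fg$, with norm $\|\cdot\|$. This normalization does not affect $T_\nu^\delta$. The letter $C$ denotes absolute constants. Set
$$
\nabla^\perp=(-\partial_y,\partial_x),\qquad\{f,g\}=\nabla^\perp f\cdot\nabla g,\qquad B(f,g)=\{\Delta^{-1}f,g\}.
$$
The operator $\{f,\cdot\}$ is skew-symmetric. For mean-zero velocities, the Navier–Stokes equations read
$$
\partial_t\omega^\nu+B(\omega^\nu,\omega^\nu)=\nu\Delta\omega^\nu,\qquad u^\nu=\nabla^\perp\Delta^{-1}\omega^\nu. \tag{1}
$$
The symmetries defining $\mathcal X$ are orientation-preserving isometries, so they commute with $\Delta$ and $\{\cdot,\cdot\}$. By uniqueness, (1) preserves $\mathcal X$.

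An orthonormal basis of $\mathcal X$ consists of the functions $\cos(3jx+ny)$ with $5\mid j+n$, where $(j,n)\neq(0,0)$ is taken up to sign. Put
$$
\psi_0=\cos5y,\qquad\omega_0=-25\psi_0,\qquad e_n=\cos(3x+ny)\quad(n\equiv4 \bmod 5).
$$
Then $u_0=\nabla^\perp\psi_0$ has vorticity $\omega_0$, and
$$
\{\psi_0,e_n\}=-15\sin5y\,\sin(3x+ny)=\tfrac{15}2(e_{n+5}-e_{n-5}). \tag{2}
$$

The operator $\mathcal H=1+25\Delta^{-1}$ multiplies a basis function of frequency $k$ by $1-25/|k|^2$. Writing $\mathcal He_n=h_ne_n$, we have
$$
h_4=0,\qquad h_{-1}=-\tfrac32,\qquad h_{-6}=\tfrac49,\qquad h_{-11}=\tfrac{21}{26}.
$$
Every basis function other than $e_{-1},e_4,\psi_0$ has $|k|^2\ge36$, so its multiplier lies in $[\frac14,1]$. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\operatorname{span}(\psi_0,e_4)$, which is the kernel of $\mathcal H$ in $\mathcal X$.

The Euler operator linearized at $\omega_0$ is
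$$
Lw=-B(\omega_0,w)-B(w,\omega_0)=-\{\psi_0,\mathcal Hw\}.
$$
For smooth $w\in\mathcal X$, write $w_n=\langle w,e_n\rangle$. Skew-symmetry and (2) give
$$
\langle Lw,\mathcal Hw\rangle=0,\qquad\langle Lw,\psi_0\rangle=0,\qquad (Lw)_n=\tfrac{15}2\,(h_{n+5}w_{n+5}-h_{n-5}w_{n-5}). \tag{3}
$$

## 3. A growing quadratic form

Decompose $w\in\mathcal X$ orthogonally as
$$
w=a\,e_{-1}+b\,e_{-6}+\Pi w+\tilde w,\qquad R^2:=\langle\mathcal H\tilde w,\tilde w\rangle\ge\tfrac14\|\tilde w\|^2 .
$$
Define
$$
Q_0(w)=\tfrac12b^2-ab-\langle\mathcal Hw,w\rangle,\qquad Q(w)=Q_0(w)-\kappa\|\Pi w\|^2,
$$
where $\kappa>0$ is fixed in Lemma 2. Both forms are continuous in the $L^2$ norm. We write $Q_0(\cdot,\cdot)$ and $Q(\cdot,\cdot)$ for the associated symmetric bilinear forms. Since $\langle\mathcal Hw,w\rangle=-\frac32a^2+\frac49b^2+R^2$,
$$
Q_0(w)=\tfrac32a^2-ab+\tfrac1{18}b^2-R^2=\tfrac16(3a-b)^2-\tfrac19b^2-R^2. \tag{4}
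$$

**Lemma 2.** *There is an absolute $\kappa\in(0,\frac1{64}]$ such that the following hold for all smooth $w,f\in\mathcal X$.*

* **(a)** $Q(w)+\|w\|^2\le70\|v\|^2$, *where* $v=\nabla^\perp\Delta^{-1}w$.
* **(b)** *If $Q(f)>0$, then $Q(w,f)^2\ge Q(w)Q(f)$.*
* **(c)** $2Q(w,Lw)\ge5Q(w)+4\kappa\|w\|^2$.

*Proof.* (a) We have $\langle\mathcal Hw,w\rangle=\|w\|^2-25\|v\|^2$ and
$$
\tfrac12b^2-ab\le\tfrac12a^2+b^2\le45\left(\tfrac{a^2}{10}+\tfrac{b^2}{45}\right)\le45\|v\|^2 .
$$

(b) By (4), $Q\le0$ on the hyperplane $\{b=3a\}$. Thus $f$ is not in this hyperplane, and the line $w+\mathbb Rf$ meets it. The quadratic polynomial $s\mapsto Q(w+sf)$ therefore takes a nonpositive value. Its leading coefficient is positive, so its discriminant is nonnegative.

(c) Put $r=h_{-11}w_{-11}$, so that $r^2\le\frac{21}{26}R^2$. By (3),
$$
(Lw)_{-1}=-\tfrac{10}3b,\qquad(Lw)_{-6}=-\tfrac{45}4a-\tfrac{15}2r .
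$$
Since $\langle Lw,\mathcal Hw\rangle=0$,
$$
2Q_0(w,Lw)=(b-a)(Lw)_{-6}-b\,(Lw)_{-1}=(a-b)\left(\tfrac{45}4a+\tfrac{15}2r\right)+\tfrac{10}3b^2 .
$$
Subtract five times (4) and complete the squares:
$$
\begin{aligned}
2Q_0(w,Lw)-5Q_0(w)&=\tfrac{15}4a^2-\tfrac{25}4ab+\tfrac{55}{18}b^2+\tfrac{15}2(a-b)r+5R^2\\
&=5\left(r+\tfrac34(a-b)\right)^2+\tfrac5{48}(3a-b)^2+\tfrac5{36}b^2+5(R^2-r^2).
\end{aligned}\tag{5}
$$
The last three terms control $a^2+b^2+R^2$. Hence (5) is at least $c_1X^2$, where $X=\|w-\Pi w\|$ and $c_1>0$ is absolute.

It remains to include the kernel. Let $P=\|\Pi w\|$. By (3), $\|\Pi Lw\|=\frac{15}2|h_9w_9+\frac32a|\le15X$. Using $30XP\le225X^2+P^2$, we get
$$
2Q(w,Lw)-5Q(w)\ge c_1X^2-30\kappa XP+5\kappa P^2\ge(c_1-225\kappa)X^2+4\kappa P^2 .
$$
Take $\kappa=\min(c_1/229,\,1/64)$. ∎

The spare term $4\kappa\|w\|^2$ in (c) absorbs the viscosity, the nonlinearity and a change of background flow.

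**Lemma 3.** *There is an absolute $\theta\in(0,1)$ with the following property. Let $w,\Omega\in\mathcal X$ be smooth, and suppose that*
$$
0\le\nu\le\theta,\qquad\|w\|\le\theta,\qquad\|\Omega-\omega_0\|_{C^1}\le\theta .
$$
*Then $N_\Omega(w):=\nu\Delta w-B(\Omega+w,w)-B(w,\Omega)$ satisfies*
$$
2Q(w,N_\Omega(w))\ge5Q(w).
$$

*Proof.* With $\chi=\Omega-\omega_0$,
$$
N_\Omega(w)=Lw+\nu\Delta w-B(w,\chi)-B(\chi+w,w).
$$
We can write $Q(w,f)=\langle Kw-w,f\rangle$, where
$$
Kw=-25\Delta^{-1}w-\kappa\Pi w+\tfrac12(b-a)e_{-6}-\tfrac12b\,e_{-1},\qquad\|Kw\|_{H^2}\le C\|w\|.
$$
It follows that
$$
Q(w,\Delta w)=\|\nabla w\|^2+\langle\Delta Kw,w\rangle\ge-C\|w\|^2,\qquad|Q(w,B(w,\chi))|\le C\|\chi\|_{C^1}\|w\|^2 .
$$
For $f=\chi+w$, skew-symmetry gives $\langle w,B(f,w)\rangle=0$. Using skew-symmetry again, and the embedding $H^1\subset L^4$,
$$
|Q(w,B(f,w))|=|\langle B(f,Kw),w\rangle|\le C\|\nabla\Delta^{-1}f\|_{L^4}\|\nabla Kw\|_{L^4}\|w\|\le C\|f\|\,\|w\|^2 .
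$$
With Lemma 2(c), these bounds give $2Q(w,N_\Omega(w))\ge5Q(w)+(4\kappa-C\theta)\|w\|^2$. Choose $\theta$ small. ∎

## 4. A criterion for fast separation

Set $\delta_0=\theta/60$.

**Proposition 4.** *Let $\omega^E\in\mathcal X$ be smooth, and suppose that $u^E=\nabla^\perp\Delta^{-1}\omega^E$ is a steady Euler flow. Assume that*
$$
\|\omega^E-\omega_0\|_{C^1}\le\theta/2\qquad\text{and}\qquad Q(G)>0,\quad\text{where }G=-u^E\cdot\nabla\Delta\omega^E .
$$
*Then there is $c^E\in(0,e^{-1})$ such that $T^\delta_\nu(u^E)\le\log(\delta/\nu)$ for all $0<\delta\le\delta_0$ and $0<\nu\le c^E\delta$.*

*Proof.* **Step 1: the equation.** Put
$$
\Omega=\omega^E+\nu t\Delta\omega^E,\qquad w=\omega^\nu-\Omega .
$$
We have $B(\omega^E,\omega^E)=0$ by steadiness, and $B(\Delta\omega^E,\omega^E)=\{\omega^E,\omega^E\}=0$. Hence
$$
B(\Omega,\Omega)=-\nu tG+\nu^2t^2\{\omega^E,\Delta\omega^E\},
$$
and (1) becomes
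$$
\partial_tw=N_\Omega(w)+\nu t\,g(t),\qquad w(0)=0, \tag{6}
$$
where
$$
g(t)=G+\nu\Delta^2\omega^E-\nu t\{\omega^E,\Delta\omega^E\}.
$$

**Step 2: smallness.** Let $s=\nu/\delta\le c^E$, $T=\log(1/s)>1$ and $\gamma=\sqrt{Q(G)/2}$. For $t\in[0,T]$ we have $\nu\le s$ and $\nu t\le\delta s\log(1/s)$. So if $c^E$ is small enough, depending only on $\omega^E$, then on $[0,T]$
$$
\nu\le\theta,\qquad\|\Omega-\omega_0\|_{C^1}\le\theta,\qquad\nu t\|\Delta u^E\|\le\delta,\qquad Q(g(t))\ge\gamma^2. \tag{7}
$$

Suppose, for a contradiction, that $T^\delta_\nu(u^E)>T$. Note that $\|u^E\|\le\|u_0\|+\|\omega^E-\omega_0\|\le6$. The velocity of $w$ is $v=u^\nu-u^E-\nu t\Delta u^E$, so $\|v\|\le7\delta$ on $[0,T]$. By Lemma 2(a),
$$
Q(w)+\|w\|^2\le(60\delta)^2\le\theta^2\qquad\text{on }[0,T]. \tag{8}
$$
In particular, Lemma 3 applies at every $t\in[0,T]$ at which $Q(w)\ge0$.

**Step 3: growth.** By (6), $\partial_tw(0)=0$ and $\partial_t^2w(0)=\nu g(0)$. Thus, for our fixed $\nu$,
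$$
w(t)=\tfrac12\nu t^2g(0)+O(t^3)\quad\text{in }L^2\text{ as }t\to0 .
$$
Since $Q(g(0))>0$, both $Q(w)$ and $Q(w,g)$ are positive for small $t>0$.

Let $t_1\in(0,T]$ be maximal such that $Q(w)>0$ on $(0,t_1)$, and put $Y=\sqrt{Q(w)}$ on $[0,t_1]$. By Lemma 2(b) and (7), $|Q(w,g)|\ge\gamma Y>0$ on $(0,t_1)$. So $Q(w,g)$ cannot change sign there, and $Q(w,g)\ge\gamma Y$. Now (6) and Lemma 3 give
$$
2YY'=2Q(w,\partial_tw)\ge5Y^2+2\gamma\nu t\,Y,
$$
that is,
$$
Y'\ge\tfrac52Y+\gamma\nu t\qquad\text{on }(0,t_1). \tag{9}
$$
Hence $Y(t_1)>0$, and maximality forces $t_1=T$. Integrating (9) and using (8),
$$
60\,\delta\ \ge\ Y(T)\ \ge\ \gamma\nu\int_0^1t\,e^{5(T-t)/2}\,dt\ \ge\ \tfrac12\gamma\nu\,e^{5(T-1)/2}\ =\ \tfrac12\gamma e^{-5/2}\,s^{-3/2}\,\delta .
$$
This fails for all $s\le c^E$ once $c^E$ is small enough in terms of $\gamma$. ∎

## 5. Steady flows satisfying the criterion

We first fix a Laplace eigenfunction close to $\psi_0$, and then perturb the equation that it solves. Taking the steps in this order makes the perturbation problem nondegenerate.

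**Proof of Theorem 1.** Let $\mathcal U$ be a $C^\infty$ neighbourhood of $u_0$. Choose an integer $m\ge3$ and $\sigma>0$ such that every smooth $\psi$ with $\|\psi-\psi_0\|_{H^{m+2}}<\sigma$ satisfies
$$
\nabla^\perp\psi\in\mathcal U,\qquad\|\Delta\psi-\omega_0\|_{C^1}\le\theta/2 .
$$

**Step 1: the eigenfunction.** Write $\alpha=5y$ and $\beta=3x+4y$, and let
$$
\phi=\psi_0+\eta e_4=\cos\alpha+\eta\cos\beta .
$$
Then $(\Delta+25)\phi=0$. Since $|\nabla\alpha|^2=|\nabla\beta|^2=25$ and $\nabla\alpha\cdot\nabla\beta=20$,
$$
\begin{aligned}
|\nabla\phi|^2+25\phi^2&=25(1+\eta^2)+\eta\,(40\sin\alpha\sin\beta+50\cos\alpha\cos\beta)\\
&=25(1+\eta^2)+5\eta\,(9e_{-1}+e_9).
\end{aligned}
$$
Taking the bracket with $\phi$ gives
$$
-2\{\phi,|\nabla\phi|^2\}=75\eta\,G_\eta,\qquad G_\eta:=-\tfrac2{15}\{\phi,\,9e_{-1}+e_9\}. \tag{10}
$$
At $\eta=0$, formula (2) gives $G_0=9e_{-6}-8e_4-e_{14}$. By (4),
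$$
Q(G_0)=\tfrac{81}{18}-h_{14}-64\kappa\ge\tfrac92-1-1>0 .
$$
Fix $\eta\in(0,1)$ so small that $Q(G_\eta)>0$ and $\|\phi-\psi_0\|_{H^{m+2}}<\sigma$. From now on, implied constants may depend on $\eta$ and $m$.

Expanding products of cosines gives
$$
\Pi(\phi^2)=0,\qquad\Pi(\phi^3)=\left(\tfrac34+\tfrac32\eta^2\right)\cos\alpha+\left(\tfrac32\eta+\tfrac34\eta^3\right)\cos\beta .
$$
The determinant of $\phi$ and $\Pi(\phi^3)$ in the basis $\cos\alpha,\cos\beta$ is $\frac34\eta(1-\eta^2)\ne0$. So these two functions form a basis of the range of $\Pi$.

**Step 2: the steady flow.** The space $Z^m=(\mathbb R\oplus\mathcal X)\cap H^m$ is an algebra with continuous multiplication. For a parameter $\varepsilon$, consider the equation
$$
(\Delta+25)\rho-\lambda\psi-\varepsilon\psi^2-\mu\psi^3=0,\qquad\psi=\phi+\rho, \tag{11}
$$
with unknowns $(\rho,\lambda,\mu)\in(Z^{m+2}\cap\ker\Pi)\times\mathbb R^2$. Its left side is a smooth map into $Z^m$ and vanishes at $(\rho,\lambda,\mu,\varepsilon)=0$. Its derivative in the unknowns at that point is
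$$
(\rho,\lambda,\mu)\longmapsto(\Delta+25)\rho-\lambda\phi-\mu\phi^3 .
$$
This is an isomorphism. Indeed, given its value, applying $\Pi$ determines $\lambda$ and $\mu$ by Step 1. Then $\rho$ is found by inverting the Fourier multiplier $\Delta+25$ on $Z^m\cap\ker\Pi$.

The implicit function theorem gives solutions $(\rho,\lambda,\mu)=O(\varepsilon)$ of (11) for small $\varepsilon$. Applying $\Pi$ to (11) and using $\Pi(\phi^2)=0$, we obtain
$$
\lambda\phi+\mu\,\Pi(\phi^3)=O(\varepsilon^2).
$$
Hence $\mu=O(\varepsilon^2)$.

Equation (11) says that
$$
\Delta\psi=F(\psi),\qquad F(\xi)=(\lambda-25)\xi+\varepsilon\xi^2+\mu\xi^3 .
$$
If $\psi\in H^j$ with $j\geq 2$, this gives $\psi\in H^{j+2}$, so $\psi$ is smooth. Since $\{\psi,F(\psi)\}=0$, the field $u^E=\nabla^\perp\psi$ is a steady Euler flow, with vorticity $\omega^E=\Delta\psi\in\mathcal X$. It is not a shear flow, because $\Pi\psi=\phi$ contains the two non-parallel frequencies $(0,5)$ and $(3,4)$.

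**Step 3: the criterion.** We have $\Delta\omega^E=F'(\psi)F(\psi)+F''(\psi)|\nabla\psi|^2$, and functions of $\psi$ have zero bracket with $\psi$. Therefore
$$
G=-\{\psi,\Delta\omega^E\}=-F''(\psi)\,\{\psi,|\nabla\psi|^2\}. \tag{12}
$$
As $\varepsilon\to0$, we have $\psi\to\phi$ in $C^2$, and $F''(\psi)=2\varepsilon+6\mu\psi=2\varepsilon+O(\varepsilon^2)$ uniformly. By (10) and (12),
$$
\frac{G}{75\eta\varepsilon}\longrightarrow G_\eta\quad\text{in }L^2 .
$$
Fix $\varepsilon>0$ so small that $Q(G)>0$ and $\|\psi-\psi_0\|_{H^{m+2}}<\sigma$. Then $u^E\in\mathcal U$, and Proposition 4 applies. ∎

**Remark** (not used above). Proposition 4 also covers the particular flows of [7, Proposition 2.3]. These satisfy
$$
\psi=\psi_0+\varepsilon\left(e_4-\tfrac1{75}\cos10y\right)+O(\varepsilon^2),\qquad F''(\psi)=4\varepsilon+O(\varepsilon^2).
$$
The expression $\{\psi,|\nabla\psi|^2\}$ vanishes on functions of $y$ alone, so the term $\cos10y$ does not contribute to it at first order. Then (10) and (12) give $G=150\varepsilon^2(G_0+O(\varepsilon))$, and $Q(G)>0$ for small $\varepsilon>0$.
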